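\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{situation}[definition]{Situation}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}
\def\fM{\mathfrak{M}}
\def\rb{\rho_\bullet}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}

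\title{Brill-Noether irreducibility with secants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, on a general complex curve, the space of linear series of degree $d$ and rank $r$ with a $k$-secant $s$-plane is a normal local complete intersection. It is irreducible as soon as the three Brill-Noether numbers governing its non-emptiness are positive, and monodromy is transitive on its components in all cases. The same holds for the space of non-degenerate maps to the blow-up of $\bP^r$ along $\bP^s$. This extends the irreducibility theorems of Fulton-Lazarsfeld and Eisenbud-Harris to secant planes, and proves in codimension one the analog of the Gieseker-Petri theorem asked for by Cela and Lian. The proof uses a Darboux transformation to turn secant planes of rational cuspidal curves into a Schubert problem on the line.
\end{abstract}

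\maketitle

\section{Introduction}\label{sec:intro}

Let $C$ be a smooth, projective, connected curve of genus $g\ge2$ over $\bC$. The non-degenerate maps $C\to\bP^r$ of degree $d$ are governed by the space $G^r_d(C)$ of linear series. Once this space is known to be non-empty, one wants to know whether any two such maps can be deformed into each other. For a general curve, the answer is classical \cite{gh,gieseker,fl,eh_monodromy}.

\begin{theorem}\label{thm:classical}
Let $C$ be a general curve of genus $g$, and suppose that
\[
\rho(g,r,d):=g-(r+1)(g-d+r)
\]
is non-negative. Then $G^r_d(C)$ is smooth of dimension $\rho(g,r,d)$. It is irreducible if $\rho(g,r,d)>0$. If $\rho(g,r,d)=0$, then monodromy acts transitively on it, and acts as the full symmetric group when $r=1$.
\end{theorem}

In this paper, we ask the same question for linear series with a secant plane. Fix $k\ge0$ and $0\le s\le r-2$. An \emph{inclusion of linear series} (ILS) \cite{chz} consists of a linear series $(L,W)\in G^r_d(C)$, an effective divisor $D$ of degree $k$, and a subspace $V\subset W$ of dimension $r-s$ whose sections vanish along $D$. Geometrically, $V$ cuts out a $k$-secant $s$-plane. We write $G(C)=G^{r,r-s-1}_{d,k}(C)$ for the moduli space of ILS. Three numbers are attached to it:
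\[
\rho:=\rho(g,r,d),\qquad \rb:=\rho+(r-s)(s+1)-(r-s-1)k,\qquad \rho':=\rho(g,r-s-1,d-k).
\]
Farkas \cite[Theorem 0.1 and \S2]{farkas} computed the dimension of $G(C)$, and Cela and Lian \cite{cl} recently determined when it is non-empty.

\begin{theorem}[Farkas, Cela-Lian]\label{thm:existence}
Let $C$ be a general curve of genus $g$. Then $G(C)$ is non-empty if and only if $\rho,\rb,\rho'\ge0$, and in that case it is pure of dimension $\rb$.
\end{theorem}

Cela and Lian produce one component of $G(C)$ that is generically smooth. Their theorem leaves open how many other components there are and whether they are reduced, and they raise the question of whether $G(C)$ is smooth. Our main theorem describes the whole space.

\begin{theorem}\label{thm:main}
Let $C$ be a general curve of genus $g$, and suppose that $\rho,\rb,\rho'\ge0$.
\begin{enumerate}
\item[(1)] $G(C)$ is a normal local complete intersection.
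\item[(2)] The universal space of ILS has exactly one irreducible component dominating $\cM_g$.
\item[(3)] If $\rho,\rb,\rho'>0$, then $G(C)$ is irreducible.
\end{enumerate}
\end{theorem}

None of the three hypotheses in (3) can be dropped. If one of the numbers is zero, then $G(C)$ is finite or maps onto a finite set of linear series, which usually has more than one element. Part (2) is the substitute for irreducibility in these cases.

The non-degenerate maps $\varphi\colon C\to\Bl_{\bP^s}\bP^r$ of degree $(d,k)$ form a principal bundle over the open set of base-point-free ILS, under the connected group $\mathrm{Aut}(\Bl_{\bP^s}\bP^r)$. Following \cite{cl}, we call such a map \emph{nice} if $H^1(C,\varphi^*T_{\Bl_{\bP^s}\bP^r})=0$. Nice maps exist whenever $\rho,\rb,\rho'\ge0$, by \cite{cl}. We obtain the following.

\begin{corollary}\label{cor:maps}
For a general curve $C$, the space of non-degenerate maps $C\to\Bl_{\bP^s}\bP^r$ of degree $(d,k)$ is normal, and it is irreducible if $\rho,\rb,\rho'>0$. The maps that are not nice have codimension at least $2$. If $\rb\le1$, then every non-degenerate map is nice.
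\end{corollary}

\begin{remark}
We do not prove that $G(C)$ is smooth everywhere, so we answer the question of Cela and Lian only in codimension one. Our arguments also need characteristic zero.
\end{remark}

The classical proofs do not carry over directly. The connectedness theorem of \cite{fl} needs an ample bundle, which the secancy condition does not provide. Spaces of limit ILS on chains of elliptic curves can have components of excess dimension \cite{chz}. We specialize instead to a rational curve with $g$ cusps, on which every section of the dualizing sheaf is an exact differential. By integrating, we attach to an ILS a space of polynomials satisfying special Schubert conditions. The cusps are absent from this Schubert problem, and the points of $D$ become free parameters.

\begin{example}\label{eg:intro}
Let $(g,d,k;r,s)=(11,12,5;3,1)$, so that $(\rho,\rb,\rho')=(3,2,1)$. By Theorem \ref{thm:main}, the series of degree $12$ and rank $3$ with a $5$-secant line, on a general curve of genus $11$, form an irreducible normal surface.

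As $C$ ranges over the $11$-dimensional family of cuspidal curves normalized by $\bP^1$, these surfaces sweep out a variety with the following birational model. Choose six points on the line, five of which will form $D$. Next, choose a $4$-dimensional space $H$ of polynomials of degree at most $7$, with vanishing sequence $(0,1,3,4)$ at the points of $D$ and $(0,2,3,4)$ at the sixth point. Such spaces form an irreducible threefold. Finally, choose a pencil in $H$. The cusps are the $11$ ramification points of the pencil other than the sixth point.
\end{example}

Irreducibility of the Schubert problem gives part (2). For part (3), we show that the set of components does not depend on the position of any one cusp. The paper is organized as follows. After preliminaries in \S\ref{sec:preliminaries}, we prove our main transversality statement in \S\ref{sec:kernels}, and apply it to Schubert problems in \S\ref{sec:schubert}. We pass from cuspidal curves to Schubert problems in \S\ref{sec:cuspidal}. We prove part (1) in \S\ref{sec:normality}, recovering Farkas's dimension theorem on the way, and parts (2) and (3) in \S\ref{sec:irreducibility}.

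\subsection{Acknowledgements}

Several ideas below are borrowed. The use of cuspidal curves and osculating flags is due to Eisenbud and Harris \cite{eh_cusp}. The degeneration in \S\ref{sec:kernels} follows the outline of their proof of the Gieseker-Petri theorem \cite{eh_petri}. The second-order vanishing in Definition \ref{def:obstruction} goes back to Arbarello and Cornalba \cite{ac}. Lattices of Laurent series, and Darboux transformations of sheaves on cuspidal curves, are standard in the theory of rational solutions of the KP hierarchy; see \cite{ch,wilson}. Transversality for osculating Schubert problems of dimension zero is due to Sottile \cite{sottile} and Mukhin-Tarasov-Varchenko \cite{mtv}, and the one-dimensional case was studied by Levinson \cite{levinson}.

\section{Preliminaries}\label{sec:preliminaries}

In this section, we set up the moduli spaces and their obstruction theory. From now on, a \emph{curve} is integral and projective, with at worst nodes and ordinary cusps. Curves of arithmetic genus $g$ form a smooth, irreducible stack $\fM\supset\cM_g$. Let $T$ be the space of $g$-element subsets $x\subset\bP^1$, and let $C_x$ be the curve obtained from $\bP^1$ by placing a cusp at each point of $x$. A set of negative dimension is empty.

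\subsection{Pairs of sheaves}

For a torsion-free sheaf $L$ of rank one on a curve $C$, write $L^*=\mathcal{H}om(L,\omega_C)$.

\begin{definition}
A \emph{pair} is an inclusion $A\subset L$ of torsion-free sheaves of rank one, of colength $k$. It is \emph{regular} if $L$ is invertible and $A=L(-D)$ for a divisor $D$ in the smooth locus. It has \emph{type} $(a,b,e,f)$ if
\[
h^0(A)=a,\qquad h^0(L)=a+e,\qquad h^0(L^*)=b,\qquad h^0(A^*)=b+f.
\]
Thus $e+f=k$. To a type we attach the numbers
\[
\rho=g-(a+e)b,\qquad \rho'=g-a(b+f),\qquad \rb=\rho+k-af=\rho'+k-be.
\]
\end{definition}

Serre duality replaces $A\subset L$ by $L^*\subset A^*$, and exchanges $(a,f,\rho')$ with $(b,e,\rho)$. The \emph{expected type} of an ILS is
\[
(a,b,e,f)=(r-s,\ g-d+r,\ s+1,\ k-s-1),
\]
whose entries $b,f$ may be negative. Its three numbers are those of \S\ref{sec:intro}. In order to use duality freely, we allow $s=r-1$ in auxiliary statements.

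Let $\overline G(C)$ be the space of pairs with $\deg L=d$, together with subspaces $V\subset H^0(A)$ and $V\subset W\subset H^0(L)$ of dimensions $r-s$ and $r+1$. These spaces form a proper family over $\fM$, by \cite{ak}. Let $G(C)\subset\overline G(C)$ be the open set where the pair is regular. It is all of $\overline G(C)$ when $C$ is smooth. We write $\cG_T\subset\overline\cG_T$ for the total spaces over $T$.

\begin{lemma}\label{lem:strata}
Let $(a,b,e,f)$ be the expected type. A pair underlying a point of $\overline G(C)$ has type
\[
(a^+,b^+,e^+,f^+)=(a+i,\ b+j,\ e+j-i,\ f+i-j)
\]
for some $i,j\ge0$. The choices of $V\subset W$ form an irreducible variety of dimension $ai+ej$, and
\[
\rb^++ai+ej=\rb-(if^++jb^+).
\]
If $b,f\ge1$ and $(i,j)\ne(0,0)$, then $if^++jb^+\ge2$.
\end{lemma}

\begin{proof}
We choose $V\in\Gr(a,a+i)$, and then $W/V\in\Gr(e,e+j)$. The identity follows by expanding, and $if^++jb^+=if+jb+(i^2-ij+j^2)$.
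\end{proof}

\subsection{Obstructions}

We view sections of $L$ as rational functions and sections of $A^*$ as rational differentials, by means of a rational trivialization.

\begin{definition}\label{def:obstruction}
An \emph{obstruction} for a pair is a non-zero tensor
\[
\kappa=\sum v_i\otimes w_i\in H^0(A)\otimes H^0(A^*)+H^0(L)\otimes H^0(L^*)\subset H^0(L)\otimes H^0(A^*)
\]
that vanishes doubly along the diagonal, meaning that $\sum v_iw_i=0$ and $\sum dv_i\cdot w_i=0$.
\end{definition}

A limit of obstructed pairs is obstructed. Indeed, the four spaces of sections have limits, the two inclusions among them persist, and so the sum above has constant dimension.

\begin{lemma}\label{lem:smooth}
In any family of curves, $G(C)$ is locally the zero scheme of a section of a vector bundle on a scheme smooth over the base, with expected relative dimension $\rb$. If $C$ is a general smooth curve, or $C=C_x$ for a general $x\in T$, then $G(C)$ is smooth of dimension $\rb$ at every point whose pair is unobstructed.
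\end{lemma}

\begin{proof}
Let $E$ be an effective divisor of large degree in the smooth locus, disjoint from $D$. Set $F_0=H^0(A(E))\subset F=H^0(L(E))$, and let $\psi\colon F\to F'=H^0(L(E)|_E)$ be the restriction. The choices of $L$, $D$, $V\subset F_0$ and $V\subset W\subset F$ form a scheme smooth over the base. In it, $G(C)$ is cut out by $\psi|_W=0$, and counting dimensions gives $\rb$.

Now let the base be $\cM_g$ or $T$. Suppose that the differentials of these equations on the total space satisfy a linear relation $\kappa\in W\otimes F'^\vee$. The cokernels of $\psi|_{F_0}$ and $\psi$ are dual to $H^0(A^*)$ and $H^0(L^*)$. Varying $V$ and $W$ therefore shows that
\[
\kappa\in V\otimes H^0(A^*)+W\otimes H^0(L^*).
\]
Let $t$ be a coordinate at a general point $q\in C$, and let $\xi=\xi_0+\xi_1\partial_t$ with $\xi_0,\xi_1\in\bC((t))$. Regluing a disc around $q$ by $\xi$ gives a first-order deformation of $(C,L,D)$ within our family. The obstruction to extending a section $v$ of $A$ or $L$ along it is the class of $\xi(v)$ in $H^1(A)$ or $H^1(L)$. Hence $\Res_q\sum\xi(v_i)w_i=0$ for all $\xi$, so $\kappa$ is an obstruction.

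The total space is thus smooth of expected dimension along the unobstructed locus, and we conclude by generic smoothness.
\end{proof}

\subsection{Spaces of polynomials}

Let $\bC[z]_{<N}$ be the space of polynomials of degree less than $N$. Each point of $\bP^1$ defines a flag in it, by order of vanishing.

\begin{theorem}\cite[Theorem 2.3]{eh_cusp}\label{thm:EH}
Schubert varieties in $\Gr(n,\bC[z]_{<N})$, taken with respect to the flags at any distinct points of $\bP^1$, meet in the expected dimension. In particular, only finitely many subspaces have a given Wronskian.
\end{theorem}

\section{Kernels}\label{sec:kernels}

\subsection{Setup}

In this section, we study tensors on $\bP^1$ that behave like obstructions, by viewing them as kernels of integral operators.

\begin{definition}
A \emph{kernel} is a non-zero tensor $\kappa\in\bC(z)\otimes\bC(z)\,dz$ with the following properties.
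\begin{enumerate}
\item[(K1)] $\kappa$ vanishes to some order $m\ge2$ along the diagonal.
\item[(K2)] There are finite-dimensional spaces $V\subset W$ of functions and $B\subset M$ of differentials, such that $\kappa\in V\otimes M+W\otimes B$ and all differentials in $V\cdot M$ and $W\cdot B$ are exact.
\end{enumerate}
\end{definition}

Let $t$ be a local coordinate at $p\in\bP^1$. A \emph{lattice} at $p$ is a $\bC$-subspace of $\bC((t))$ lying between $t^c\bC[[t]]$ and $t^{-c}\bC[[t]]$ for some $c$. It need not be a module.

\begin{definition}
Write a kernel as $\kappa=\sum v_i\otimes w_i$ with the fewest possible terms. We say that $\kappa$ has \emph{defect at most $\delta$} at $p$ if there are lattices $U\subset U'$ with $\dim U'/U\le\delta$, such that all $v_i$ lie in $U'$, and such that for all $u\in U$ and all $i$ we have
\[
\Res_p(uw_i)=0\qquad\text{and}\qquad Pu:=\sum_j v_j\int uw_j\in U'.
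\]
\end{definition}

The constants of integration do not affect this condition. At a point where all $v_i,w_i$ are regular, the defect is $0$, as we may take $U=U'=\bC[[t]]$. The goal of this section is the following.

\begin{proposition}\label{prop:dependent}
Let $\kappa$ be a kernel with defect at most $2$ at $\infty$, at most $1$ at $p_1,\ldots,p_\ell\in\bC$, and $0$ elsewhere. Then $p_1,\ldots,p_\ell$ are algebraically dependent over $\bQ$.
\end{proposition}

\subsection{Local estimates}

Expand a kernel $\kappa$ at $(p,p)$, and let
\[
\sum_jc_j\,t^{\nu-1-j}\otimes t^j\,dt
\]
be its homogeneous part of lowest degree. We call this the \emph{leading form}, and write $\nu=\nu_p(\kappa)$.

\begin{lemma}\label{lem:local}
Let $\kappa$ be a kernel vanishing to order exactly $m$ along the diagonal.
\begin{enumerate}
\item[(a)] For every $p$, we have $\nu_p\ne0$.
\item[(b)] If $\kappa$ has defect at most $\delta$ at $p$, then $\nu_p\ge m+1-\delta$.
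\item[(c)] If $\kappa$ has defect at most $\delta_p$ at each $p\ne0,\infty$, then $\nu_0+\nu_\infty\le\sum\delta_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose bases of $W$ and $M$, each with distinct orders at $p$, extending bases of $V$ and $B$. The tensor products of basis elements have distinct leading monomials. So each monomial in the leading form comes from a product $v\otimes w$ with $vw$ exact. An exact differential does not have order $-1$.

(b) Consider the non-zero rational function
\[
\phi(y)=\sum_j\frac{c_j}{y+j+1}.
\]
The leading form vanishes to order at least $m$ along the diagonal, so $\sum c_jj^i=0$ for $i<m$. Hence $\phi$ vanishes to order at least $m+1$ at infinity. In the finite plane, it therefore has at least $m+1$ more poles than zeros, and its poles are simple.

Let $S\subset S'$ be the sets of orders of elements of $U\subset U'$. If $c_j\ne0$, then $j$ is the order of a combination of the $w_i$, and $\nu-1-j$ is the order of a combination of the $v_i$. Thus each pole $y=-j-1$ satisfies $y\notin S$ and $y+\nu\in S'$. On the other hand, let $u=t^y+\cdots\in U$. Taking primitives without constant term, we have
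\begin{equation}\label{eq:raise}
Pu=\phi(y)\,t^{y+\nu}+\text{higher order terms}.
\end{equation}
So $\phi(y)=0$ whenever $y\in S$ and $y+\nu\notin S'$. It follows that
\[
m+1\le|(S'-\nu)\setminus S|-|S\setminus(S'-\nu)|=\nu+\dim U'/U.
\]

(c) The first non-zero Taylor coefficient of $\kappa$ along the diagonal is a rational section of $\omega_{\bP^1}^{\otimes(m+1)}$, of order at least $\nu_p-m-1$ at each $p$. These orders sum to $-2(m+1)$. Now apply (b) at all $p\ne0,\infty$.
\end{proof}

\subsection{Degeneration}

\begin{proof}[Proof of Proposition \ref{prop:dependent}]
Suppose that the $p_i$ are algebraically independent. The kernel, the spaces in (K2), and the finitely many non-standard lattices are defined over a finitely generated field. Embed this field into the field of algebraic functions of a variable $\tau$, sending $p_i$ to $p_i\tau^i$. For small $\tau\ne0$, we obtain kernels $\kappa^\tau$ satisfying the same hypotheses, with $p_i\tau^i$ in place of $p_i$.

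For $\theta\in\bQ$, substitute $z=\tau^\theta\zeta$ in both factors, and write
\[
\kappa^\tau=\tau^{\gamma(\theta)}(\kappa_\theta+o(1)),\qquad\kappa_\theta\ne0,
\]
as $\tau\to0$. Then $\kappa_\theta$ is a kernel in the coordinate $\zeta$. Indeed, (K1) is clear, and (K2) holds for the limits of the four spaces, because periods pass to the limit.

We claim that the defects of $\kappa_\theta$ at the points $\zeta_0\ne0,\infty$ sum to at most $1$. Let $\Delta$ be a small closed disc around $\zeta_0$. Let $U_\tau\subset U'_\tau$ be the spaces of meromorphic functions on $\Delta$ lying in the respective lattices of $\kappa^\tau$ at every point. Then
\[
h_\tau\cO_\Delta\subset U_\tau\subset U'_\tau\subset h_\tau^{-1}\cO_\Delta
\]
for polynomials $h_\tau$ tending to a power of $\zeta-\zeta_0$. Taking limits in the Grassmannian of $h_\tau^{-1}\cO_\Delta/h_\tau\cO_\Delta$ gives lattices $U\subset U'$ at $\zeta_0$. Their colength is at most the number of points $p_i\tau^{i-\theta}$ tending to $\zeta_0$. The conditions in the definition of defect hold on $\Delta$ for each $\tau$. They pass to the limit, because the sums of residues and the operator $P$ can be computed by integrating along $\partial\Delta$, where convergence is uniform. At most one of the points $p_i\tau^{i-\theta}$ has a limit other than $0,\infty$, so the claim follows. By Lemma \ref{lem:local}(c),
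\begin{equation}\label{eq:peak}
\nu_0(\kappa_\theta)+\nu_\infty(\kappa_\theta)\le1.
\end{equation}

Write $\kappa^\tau$ as a quotient of polynomials in two variables, times $dz$. This shows that $\gamma$ is continuous and piecewise linear, with right derivative $\nu_0(\kappa_\theta)$ and left derivative $-\nu_\infty(\kappa_\theta)$. Its slope is $\nu_0(\kappa)$ for $\theta\gg0$ and $-\nu_\infty(\kappa)$ for $\theta\ll0$. Both $\nu_0(\kappa)$ and $\nu_\infty(\kappa)$ are positive by Lemma \ref{lem:local}(b), so $\gamma$ attains a minimum at some $\theta\in\bQ$. There, $\nu_0(\kappa_\theta)$ and $\nu_\infty(\kappa_\theta)$ are non-negative. By Lemma \ref{lem:local}(a), both are at least $1$, contradicting \eqref{eq:peak}.
\end{proof}

\section{Schubert problems}\label{sec:schubert}

In this section, we apply Proposition \ref{prop:dependent} to intersections of special Schubert varieties.

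\subsection{Relations}

\begin{situation}\label{sit:schubert}
Fix $n<N$, distinct points $p_1,\ldots,p_\ell\in\bC$, and integers $1\le a_i\le n-1$. Let $J_i$ be the space of functionals $u\mapsto\sum_{j\le a_i}c_ju^{(j)}(p_i)$ on $\bC[z]_{<N}$. The \emph{order} of such a functional is the largest $j$ with $c_j\ne0$. Set
\[
Y=\{(H,\pi_1,\ldots,\pi_\ell):\pi_i(H)=0\text{ for all }i\}\subset\Gr(n,\bC[z]_{<N})\times\prod\bP J_i.
\]
The expected dimension of $Y$ is $\varrho=n(N-n)-\sum(n-a_i)$.
\end{situation}

For $\pi\in J_i$, let $\eta_\pi$ be the combination of the differentials $(z-p_i)^{-j-1}dz$, $0\le j\le a_i$, for which $\Res_{p_i}(u\eta_\pi)=\pi(u)$.

\begin{definition}
A \emph{relation} is a non-zero tensor $\kappa=\sum_ih_i\otimes\eta_{\pi_i}$, with $h_i\in\bC[z]_{<N}$ and $0\ne\pi_i\in J_i$, such that:
\begin{enumerate}
\item[(R1)] $\sum h_i\otimes\pi_i=0$, or equivalently, $\kappa$ is $O(z^{-N-1})\,dz$ at infinity in the second variable,
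\item[(R2)] $\pi_i(h_j)=0$ for all $j$, whenever $h_i\ne0$, and
\item[(R3)] $\kappa$ vanishes doubly along the diagonal.
\end{enumerate}
We say that $H$ \emph{carries} the relation if $(H,\pi_1,\ldots,\pi_\ell)\in Y$ and all $h_i$ lie in $H$.
\end{definition}

These are closed conditions on the tensors $h_i\otimes\pi_i$ of rank at most one. Relations up to scaling therefore form a projective scheme.

\begin{lemma}\label{lem:relation}
A relation is a kernel. It has defect $0$ away from the points $p_i$ with $h_i\ne0$. At such a point, it has defect at most $1$, and $P$ raises orders by at least $2$ on $\ker\pi_i\subset\bC[[z-p_i]]$. The defect at $p_i$ is $0$ if moreover $\pi_i\circ P$ vanishes on $\ker\pi_i$.
\end{lemma}

\begin{proof}
By (R2), property (K2) holds with $V=W$ and $B=M$. By (R1), the lattice $U=U'=z^{N-1}\bC[[z^{-1}]]$ gives defect $0$ at infinity. Near $p_i$, the relation is the sum of $h_i\otimes\eta_{\pi_i}$ and a regular tensor. If $\nu_{p_i}\le0$, its leading form would be a monomial, contradicting (R3). So by \eqref{eq:raise}, the operator $P$ maps $U=\ker\pi_i$ into $U'=\bC[[z-p_i]]$, and the defect is at most $1$. Lemma \ref{lem:local}(b) then gives $\nu_{p_i}\ge2$. For the last statement, take $U'=U$.
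\end{proof}

\subsection{General points}

\begin{proposition}\label{prop:schubert_irreducible}
In Situation \ref{sit:schubert}, suppose that the $p_i$ are general and that $\varrho>0$. Then $Y$ is smooth and irreducible of dimension $\varrho$.
\end{proposition}

\begin{proof}
Let the $p_i$ vary, and suppose that the equations $\pi_i|_H=0$ have dependent differentials at some point of the total space. The dependence is given by elements $h_i\in H$, not all zero. Varying $H$ gives (R1). Varying $\pi_i$ gives $\ord_{p_i}h_i\ge a_i+1$, and varying $p_i$ gives $\pi_i(h_i')=0$. Hence $\ord_{p_i}h_i$ exceeds the order of $\pi_i$ by at least $2$. The differentials $\sum h_i\eta_{\pi_i}$ and $\sum h_i'\eta_{\pi_i}$ then have no poles on $\bP^1$, so they vanish, and we have a relation. By Lemma \ref{lem:relation} and Proposition \ref{prop:dependent}, the $p_i$ are algebraically dependent. Generic smoothness now shows that $Y$ is smooth of expected dimension for general $p_i$.

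We prove irreducibility by induction on $\ell$. Let $Y'$ be the irreducible variety defined by the first $\ell-1$ conditions. Let $Z\to Y'$ be the projective bundle of all functionals vanishing on $H$, and let $\Phi\colon Z\to\bP^{N-1}$ be the natural map. Then $Y=\Phi^{-1}(\bP J_\ell)$.

For $c\le n$, let $\sigma_{1^c}$ be the class of the locus of $H$ annihilated by some point of a given $\bP^{n-c}\subset\bP^{N-1}$. Any product of such classes of degree at most $n(N-n)$ is non-zero. This follows from Pieri's rule: if an $n\times(N-n)$ rectangle is filled column by column, then any $c\le n$ consecutive boxes form a vertical strip. Because $\varrho>0$, we deduce that $\Phi(Z)$ meets every linear space of dimension $a_\ell-1$. Hence $\dim\Phi(Z)$ exceeds the codimension of $\bP J_\ell\cong\bP^{a_\ell}$. Under this condition, the preimage of a linear space under a morphism from a complete irreducible variety is connected \cite[Theorem 2.1]{fl_survey}. So $Y$ is non-empty, smooth and connected.
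\end{proof}

\subsection{One dependence among the points}

\begin{proposition}\label{prop:schubert_divisor}
In Situation \ref{sit:schubert}, suppose that $\bQ(p_1,\ldots,p_\ell)$ has transcendence degree at least $\ell-1$, and that $\varrho\ge a_i-1$ for all $i$. Then the spaces $H$ carrying a relation form a set of dimension less than $\varrho$.
\end{proposition}

\begin{proof}
Suppose instead that there is an irreducible family of spaces $H$, together with relations that they carry, in which $H$ moves in dimension at least $\varrho$. Let $I$ be the set of $i$ for which $h_i\ne0$ on a general member. By Lemma \ref{lem:relation} and Proposition \ref{prop:dependent}, the points indexed by $I$ are algebraically dependent. The remaining points are therefore algebraically independent over them.

\underline{Step 1}: a general relation in the family determines $H$. Let $H_1\supset H$ be the common kernel of the $\pi_i$ with $i\in I$, and suppose that $\dim H_1=n+j>n$. These functionals are linearly dependent by (R1), so $N-n-j<|I|$.

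Consider the variety of all flags $H\subset H_1$ of dimensions $n,n+j$, such that a point of $\bP J_i$ annihilates $H_1$ for each $i\in I$, and annihilates $H$ for each $i\notin I$. Specialize the points $p_i$ with $i\notin I$ to $\infty$. In the limit, the Wronskian of $H$ vanishes at $\infty$ to order at least $c=\sum_{i\notin I}(n-a_i)$. So the limiting flags lie in a union of Schubert cells of the flag variety, of codimension at least $c$, for the flag at $\infty$. Each such cell is an affine bundle over a Schubert cell of $\Gr(n+j,N)$. Applying Theorem \ref{thm:EH} to $H_1$, we find that our variety has dimension at most
\[
n(N-n)+j(N-n-j)-c-\sum_{i\in I}(n+j-a_i)=\varrho+j(N-n-j-|I|)<\varrho.
\]
This is a contradiction, so $H=H_1$.

\underline{Step 2}. By Step 1, there is an irreducible projective variety $X$ of relations with $\dim X\ge\varrho$. Number the points so that $p_2,\ldots,p_\ell$ are algebraically independent. We will find a member of $X$ with defect $0$ at $p_1$, contradicting Proposition \ref{prop:dependent}.

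If some member has $h_1=0$, we are done. Otherwise, $\pi_1$ defines a morphism $X\to\bP J_1$. Let $c$ be the dimension of its image. The image meets the linear space of functionals of order at most $a_1-c$, say in $\pi$. The fiber $X_\pi$ is non-empty and projective, of dimension at least $\varrho-c\ge a_1-c-1$.

For each member of $X_\pi$, the functional $\pi\circ P$ vanishes on the elements of $\ker\pi$ of order at least $a_1-c-1$, by Lemma \ref{lem:relation}. Its vanishing on all of $\ker\pi$ therefore amounts to at most $\max(a_1-c-1,0)$ linear conditions on $\kappa$. Some member of $X_\pi$ satisfies them, and this member has defect $0$ at $p_1$.
\end{proof}

\section{Cuspidal curves}\label{sec:cuspidal}

In this section, we relate pairs on the curves $C_x$ to Schubert problems. Fix a type $(a,b,e,f)$ with $a,b\ge1$, and let $\cZ$ be the space of all $x\in T$ together with a pair of this type on $C_x$. We write
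\[
V=H^0(A)\subset W=H^0(L),\qquad B=H^0(L^*)\subset M=H^0(A^*),\qquad n=a+b.
\]
The products $V\cdot M$ and $W\cdot B$ consist of sections of $\omega_{C_x}$. These have no residues on $\bP^1$, so they are exact.

\subsection{Local invariants}

Embed $L$ in the constant sheaf $\bC(z)$. The completed stalk of $A$ at $p\in\bP^1$ is
\begin{equation}\label{eq:stalk}
t^c\,\bC[[t]]\qquad\text{or}\qquad t^c\bigl(\bC(t^{-1}+\lambda)+t\,\bC[[t]]\bigr).
\end{equation}
The second case occurs exactly when $p$ is a cusp at which $A$ is invertible. The orders of the elements of the stalk are $c+\{0,1,2,\ldots\}$ and $c+\{-1,1,2,\ldots\}$, respectively, and $\chi(A)=1-\sum_pc_p$. The same holds for $L$. The stalks of the dual sheaves are the annihilators under the residue pairing. They have the same form, with $(-c,-\lambda)$ in place of $(c,\lambda)$.

Let $k_p$ be the length of $L/A$ at $p$, and set $D=\sum k_p\,p$. Let $\alpha_p\ge0$ be the sum of the $a$ orders of $V$ at $p$, minus the sum of the $a$ lowest orders in the stalk of $A$. Define $\beta_p$ in the same way from $B$ and $L^*$. Let $\epsilon_p\in\{0,1,2\}$ be the number of the sheaves $A,L$ that are not invertible at $p$, and set $\sigma_p=\alpha_p+\beta_p+\epsilon_p$.

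Suppose that $A$ is invertible at $g_A$ of the cusps. Computing the degree of the Wronskian of $V$ gives
\[
\sum\alpha_p=g_A-a(a-\chi(A))=g_A-a(b+f).
\]
Together with the dual formula, this yields
\begin{equation}\label{eq:plucker}
\sum_p\sigma_p=\rho+\rho'.
\end{equation}

\begin{definition}
A pair is \emph{simple} if $D$ is reduced, $\sigma_p=0$ for $p\in D$, and $\sigma_p\le1$ for all $p$. We then write $D_V=\sum\alpha_p\,p$, a reduced divisor of degree $\rho'$ disjoint from $D$.
\end{definition}

A simple pair is regular. Indeed, $\epsilon_p$ is even away from $D$, so both sheaves are invertible. They then cannot have colength one at a cusp.

\subsection{The Darboux transform}\label{sec:darboux}

When studying an irreducible subset of $\cZ$, we choose the coordinate so that, for a general member, $\infty$ is not a cusp and $k_\infty=\sigma_\infty=0$. We normalize the embedding so that $c_p(A)=0$ for all finite $p$.

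Let $\Theta$ be the monic differential operator of order $a$ with kernel $V$, let $\Theta^*$ be its adjoint, and let $V^\vee=\ker\Theta^*$. We recall some classical facts. To a basis $v_j$ of $V$ corresponds the basis
\[
v_j^\vee=\pm\Wr(v_1,\ldots,\widehat{v_j},\ldots,v_a)/\Wr(v_1,\ldots,v_a)
\]
of $V^\vee$, and $\Wr(V^\vee)=1/\Wr(V)$ up to a scalar. By variation of constants,
\begin{equation}\label{eq:variation}
\Theta^*\Bigl(\sum_jv_j^\vee\int v_jw\Bigr)dz=\pm w
\end{equation}
for any differential $w$. Both operators have regular singularities. If a function has order $y$ at a finite point, then its image under $\Theta$ has order exactly $y-a$, unless $y$ is an order of $V$. The same holds for $\Theta^*$ and $V^\vee$, and the orders of $V^\vee$ are the numbers $a-1-y$, for $y$ an order of $V$. At infinity, the same statements hold for degrees.

\begin{definition}
The \emph{Darboux transform} of the pair is $H=\{h\in\bC(z):\Theta^*(h)\,dz\in B\}$.
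\end{definition}

Because $V\cdot B$ consists of exact differentials, \eqref{eq:variation} gives an exact sequence
\[
0\to V^\vee\to H\to B\to0.
\]
So $\dim H=n$, and the orders of $H$ at a finite point are
\begin{equation}\label{eq:orders}
\{a-1-y:y\text{ an order of }V\}\cup\{y+a:y\text{ an order of }B\}.
\end{equation}
If $k_p=\alpha_p=\beta_p=0$, these are $0,\ldots,n-1$. This holds \emph{even at a cusp}: when $L$ is invertible there, the two sets are $\{0,\ldots,a-2,a\}$ and $\{a-1,a+1,\ldots,n-1\}$. In the same way, the degrees of the elements of $H$ are $f,\ldots,n+f-1$.

\begin{proposition}\label{prop:count}
Let $D$ be an effective divisor of degree $k$ on $\bP^1$. Then the fiber of $\cZ$ over $D$ has dimension at most
\[
\rho+\rho'+ab=g+\rb-k.
\]
If $D$ is reduced, then the pairs in the fiber that are not simple form a set of smaller dimension.
\end{proposition}

\begin{proof}
We may fix all discrete invariants. Given the positions of the points with $\sigma_p>0$, we know the orders of $H$ at every point. By Theorem \ref{thm:EH}, there are then finitely many possibilities for $H$. The subspace $V^\vee\subset H$ depends on $ab$ parameters, and it determines $\Theta$, $V$ and $B$. The cusps with $k_p=\sigma_p=0$ are poles of $V$, so they are determined as well.

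Only the constants $\lambda$ in \eqref{eq:stalk} remain. The constant for $A$ at $p$ can be read off from $V$, unless $V$ misses the lowest order of the stalk, in which case $\alpha_p\ge2$. Likewise, the constant for $L$ can be read off from $B$, unless $\beta_p\ge2$.

We now count the parameters contributed by each point $p$. If $p\in D$, there are at most $\sigma_p/2$, because the position is fixed. If $p\notin D$ and $\sigma_p>0$, then the position is one parameter. The two sheaves agree at $p$, so there is at most one more, and only if $\sigma_p\ge4$. In all cases $p$ contributes at most $\sigma_p$. Equality requires $\sigma_p=0$ on $D$ and $\sigma_p\le1$ elsewhere. We conclude by \eqref{eq:plucker}.
\end{proof}

\begin{lemma}\label{lem:dictionary}
Suppose that $f\ge1$, and that the pair is simple. Let $Q$ be the monic polynomial with divisor $D_V$, and let $N=n+f+\rho'$. Consider Situation \ref{sit:schubert} for the points of $D+D_V$, with $a_i=a$ on $D$ and $a_i=1$ on $D_V$. Then $\varrho=\rho$, and $QH$ underlies a unique point of $Y$. Moreover, $x$ and the pair are determined by $D$ and $V^\vee$, and $x$ is the set of roots of $Q\Wr(V^\vee)$.
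\end{lemma}

\begin{proof}
We have $\varrho=n(f+\rho')-kb-\rho'(n-1)=af-be+\rho'=\rho$. By \eqref{eq:orders}, the orders of $QH$ at a finite point are obtained from $\{0,\ldots,n\}$ by omitting one element. It is $a$ on $D$, $1$ on $D_V$, $n-1$ where $\beta_p=1$, and $n$ elsewhere. So $QH\subset\bC[z]_{<N}$, and exactly one point of each $\bP J_i$ annihilates it.

Because $\alpha_p\le1$, the finite poles of $V$ are exactly the cusps, and $V$ determines all the constants $\lambda$. Finally, $\Wr(V)=Q/\prod_{p\in x}(z-p)$ up to a scalar.
\end{proof}

\subsection{Obstructions}

\begin{lemma}\label{lem:obstruction_kernel}
An obstruction for a pair on $C_x$ is a kernel, with defect at most $k_p$ at each $p$.
\end{lemma}

\begin{proof}
Properties (K1) and (K2) are clear. Let $U\subset U'$ be the completed stalks of $A\subset L$ at $p$. We only need to show that $\Res_p(u^*Pu)=0$, for $u\in U$ and $u^*$ in the stalk of $L^*$. The differentials $uw_i$ and $u^*v_i$ are local sections of $\omega_{C_x}$, so
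\[
uw_i=(c_it^{-2}+d_i+\cdots)\,dt,\qquad u^*v_i=(c_i't^{-2}+d_i'+\cdots)\,dt.
\]
The residue equals $\sum(c_i'd_i-d_i'c_i)$. The tensor $\sum u^*v_i\otimes uw_i$ vanishes doubly along the diagonal, and hence so does its homogeneous part
\[
\Bigl(\sum c_i'd_i\Bigr)t^{-2}\otimes1+\Bigl(\sum d_i'c_i\Bigr)1\otimes t^{-2}.
\]
This forces both sums to be zero.
\end{proof}

\begin{lemma}\label{lem:obstruction_relation}
In the setting of Lemma \ref{lem:dictionary}, if the pair is obstructed, then $QH$ carries a relation.
\end{lemma}

\begin{proof}
We identify $w\,dz$ with $w$, and compute with pseudo-differential operators in $\partial=d/dz$. The map $v\otimes w\mapsto v\,\partial^{-1}w$ is injective on $\bC(z)\otimes\bC(z)$. A tensor vanishes doubly along the diagonal if and only if its image has order at most $-3$.

Write the obstruction as $\sum u_i\otimes w_i\in W\otimes M$, where $u_i\in V$ or $w_i\in B$ for each $i$, and let $P=\sum u_i\partial^{-1}w_i$. We have $\Theta^{-1}=\sum v_j\partial^{-1}v_j^\vee$, and $\partial^{-1}F'\partial^{-1}=F\partial^{-1}-\partial^{-1}F$ for any function $F$. Therefore,
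\[
P\Theta^{-1}=\sum_j(Pv_j)\,\partial^{-1}v_j^\vee-\sum_iu_i\,\partial^{-1}h_i,\qquad\text{where }h_i=\sum_jv_j^\vee\int v_jw_i.
\]
The non-zero operator $\Theta P\Theta^{-1}$ has order at most $-3$. In particular, it has no differential part, so
\[
\Theta P\Theta^{-1}=\sum_j\Theta(Pv_j)\,\partial^{-1}v_j^\vee-\sum_i\Theta(u_i)\,\partial^{-1}h_i.
\]
By the proof of Lemma \ref{lem:obstruction_kernel}, we have $Pv_j\in W$. For each $i$, either $\Theta(u_i)=0$ or $h_i\in H$. After exchanging the factors and twisting by $Q$, we obtain a non-zero tensor
\[
\kappa'\in QH\otimes R,\qquad R:=Q^{-1}\Theta(W)\,dz,
\]
vanishing doubly along the diagonal.

The orders of $\Theta(W)$ are the numbers $y-a$, where $y$ is an order of $W$ but not of $V$, and similarly for degrees. So the elements of $R$ have poles of order at most $a+1$ on $D$ and at most $2$ on $D_V$. They have no other poles, and they are $O(z^{-N-1})\,dz$ at infinity. Integration by parts shows that $QH\cdot R$ consists of exact differentials, because $W\cdot B$ does. The principal part at $p_i$ of an element of $R$ thus defines an element of $J_i$ annihilating $QH$, so it is a multiple of $\eta_{\pi_i}$. It follows that $\kappa'$ is a relation carried by $QH$.
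\end{proof}

\begin{corollary}\label{cor:top}
Suppose that the expected type has $a,b,e,f\ge1$. Then $\dim\overline\cG_T\le g+\rb$, and the locus where the pair has a different type has dimension at most $g+\rb-2$. At a general point of any component of dimension $g+\rb$, the pair is simple and unobstructed.
\end{corollary}

\begin{proof}
The bounds follow from Proposition \ref{prop:count} and Lemma \ref{lem:strata}. By Proposition \ref{prop:count}, a component of dimension $g+\rb$ dominates $\Sym^k\bP^1$, and its general pair is simple. It therefore contains a pair for which the points of $D$ are algebraically independent. This pair is unobstructed, by Lemma \ref{lem:obstruction_kernel} and Proposition \ref{prop:dependent}.
\end{proof}

\section{Normality}\label{sec:normality}
\setcounter{definition}{0}

In this section, we bound the obstructed locus on a general curve.

\begin{proposition}\label{prop:codim_two}
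Let $C$ be a general smooth curve, and fix any type $(a,b,e,f)$ with $a\ge1$. Then the pairs of this type form a set of dimension at most $\rb$, and the obstructed ones form a set of dimension at most $\rb-2$.
\end{proposition}

\begin{proof}
If $b=0$ or $e=0$, then $\rb=\rho'+k$, and an obstruction lies in $H^0(A)\otimes H^0(A^*)$. If $f=0$, then $\rb=\rho+k$, and an obstruction lies in $H^0(L)\otimes H^0(L^*)$. In these cases, the claims follow from the Brill-Noether and Gieseker-Petri theorems \cite{gh,gieseker}.

Otherwise, by Serre duality, we may assume that $f\ge e\ge1$ and $a,b\ge1$. Take our type to be the expected type. A family of subvarieties of $G(C)$, for general $C$, specializes to subvarieties of at least the same dimension in every $\overline G(C_x)$. So Corollary \ref{cor:top} gives the first claim.

If the second claim fails, the same corollary gives an irreducible set $X\subset\cZ$ of obstructed pairs with $\dim X\ge g+\max(\rb-1,0)$. Let $\Gamma$ be the closure of its image in $\Sym^k\bP^1$. By Proposition \ref{prop:count}, we have $\dim\Gamma\ge k-1$.

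\underline{Case 1}: $\Gamma$ is all of $\Sym^k\bP^1$, or is the discriminant. A very general $D\in\Gamma$ has at most one double point, which we move to $\infty$. Its other points are simple and algebraically independent. This contradicts Lemma \ref{lem:obstruction_kernel} and Proposition \ref{prop:dependent}.

\underline{Case 2}: $\Gamma$ is another hypersurface. Then a general $D\in\Gamma$ is reduced. By Proposition \ref{prop:count}, we have $\rb\ge1$, the fiber of $X$ over $D$ has dimension $\rho+\rho'+ab$, and its general pair is simple. By Lemma \ref{lem:dictionary}, the simple pairs in this fiber inject into the space of triples $(D_V,H,V^\vee)$. The three entries depend on at most $\rho'$, $\rho$ and $ab$ parameters, by Theorem \ref{thm:EH}. So $D_V$ is general, and for general $(D,D_V)$ the spaces $H$ move in dimension $\rho$.

All of the spaces $QH$ carry relations, by Lemma \ref{lem:obstruction_relation}. For very general $(D,D_V)$, the $k+\rho'$ points have transcendence degree at least $k+\rho'-1$. Finally, we have $\rho\ge a-1$. This is clear if $a=1$, and otherwise
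\[
\rho=\rb+af-k\ge1+(a-2)f\ge a-1.
\]
This contradicts Proposition \ref{prop:schubert_divisor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Stratify $G(C)$ by type. By Proposition \ref{prop:codim_two} and Lemma \ref{lem:strata}, it has dimension at most $\rb$, and the obstructed locus has dimension at most $\rb-2$. By Lemma \ref{lem:smooth}, it is a local complete intersection that is smooth in codimension one. It is therefore normal, by Serre's criterion.
\end{proof}

\section{Irreducibility}\label{sec:irreducibility}

In this section, we prove parts (2) and (3) of Theorem \ref{thm:main}. Let $(a,b,e,f)$ be the expected type, so that $a\ge2$ and $e\ge1$. The space $G(C)$ is non-empty by Theorem \ref{thm:existence}.

\subsection{Classical cases}

\begin{lemma}\label{lem:classical_cases}
Theorem \ref{thm:main} holds if $b\le0$, if $f\le0$, or if $\rho=\rho'=0$.
\end{lemma}

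\begin{proof}
By Proposition \ref{prop:codim_two} and Lemma \ref{lem:strata}, a general point of any component of $G(C)$ has $if^+=jb^+=0$. This determines its type, as $j=\max(0,-b)$ and $i=\max(0,j-f)$.

If $b\le0$ or $f\le0$, then $b^+=0$ or $f^+=0$. The pairs of this type form an open subset of $Z\times\Sym^kC$, where $Z$ is $W^{r-s-1}_{d-k}(C)$ if $f^+>0$, is $W^r_d(C)$ if $b^+>0$, and is a Picard variety otherwise. We conclude by Theorem \ref{thm:classical} and Lemma \ref{lem:strata}.

Suppose now that $b,f\ge1$ and $\rho=\rho'=0$. We only need to prove (2). Because $2\rb=(2-a)f+(2-b)e$ is non-negative, we have $b=1$ or $a=b=2$. If $b=1$, then $L=K_C$. In this case $G(C)$ is the union of the projective spaces $|A^*|$, over the finitely many $A\in W^{r-s-1}_{d-k}(C)$, and monodromy is transitive on them.

If $a=b=2$, then $\rb=0$. A point of $G(C)$ is thus determined by the two pencils $A$ and $L^*$, both of degree $g/2+1$. They are distinct, because $h^0(K_C\otimes A^{-2})=0$ by the Gieseker-Petri theorem. Monodromy is transitive on ordered pairs of distinct pencils, by Theorem \ref{thm:classical}.
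\end{proof}

For the rest of the paper, we assume that $b,f\ge1$, and that $\rho>0$ or $\rho'>0$.

\subsection{The universal space}

\begin{proposition}\label{prop:unique}
The space $\overline\cG_T$ has exactly one component $\cZ^\circ$ of dimension $g+\rb$, and this component dominates $T$. The universal space of ILS is smooth over $\fM$ at a general point of $\cZ^\circ$.
\end{proposition}

\begin{proof}
Specializing from a general curve gives a component $X$ of dimension $g+\rb$ that dominates $T$. For uniqueness, we may assume by Serre duality that $\rho>0$.

Let $X$ be any component of dimension $g+\rb=k+\rho'+\rho+ab$. By Corollary \ref{cor:top} and Lemma \ref{lem:dictionary}, an open subset of $X$ injects into the space of quadruples $(D,D_V,H,V^\vee)$. By Theorem \ref{thm:EH}, it dominates the space of pairs $(D,D_V)$. Over an open set of such pairs, the quadruples form an irreducible variety of dimension $g+\rb$, by Proposition \ref{prop:schubert_irreducible}. So $X$ is birational to this variety. A quadruple comes from at most one simple pair, so $X$ is unique.

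By Corollary \ref{cor:top} and Lemma \ref{lem:smooth}, the fiber $G(C_x)$ is smooth of expected dimension at a general point of $\cZ^\circ$. The last claim follows from the description as a zero scheme.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take the closure over $\fM$ of a component dominating $\cM_g$. It meets every $\overline G(C_x)$ in dimension at least $\rb$, so its pullback to $T$ contains $\cZ^\circ$. The universal space is smooth at a general point of $\cZ^\circ$, so only one component passes through such a point.
\end{proof}

\subsection{Ordering the cusps}

\begin{lemma}\label{lem:ordered}
If $\rho,\rho'>0$, then the cover of $\cZ^\circ$ obtained by ordering the cusps is irreducible.
\end{lemma}

\begin{proof}
By Serre duality, we may assume that $b\ge2$, now allowing $a=1$. Fix a general triple $(D,D_V,H)$ and a general subspace $V_0\subset H$ of dimension $a-1$. Consider the linear series
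\[
\Lambda=\{Q\Wr(V_0,h):h\in H\}
\]
on $\bP^1$, of rank $b$ and degree $g$. By Lemma \ref{lem:dictionary} and the proof of Proposition \ref{prop:unique}, its general divisor is the set of cusps of a general point of $\cZ^\circ$. It suffices to show that the points of this divisor have monodromy group $S_g$. By the uniform position theorem \cite[\S III.1]{acgh}, this holds if $\Lambda$ is base-point-free and birational.

At any point of $\bP^1$, the orders of $H$ are $n$ out of $n+1$ consecutive integers. At the finitely many points where they are not consecutive, $V_0$ has the lowest $a-1$ of them. At every other point, $V_0$ has $a-1$ of the lowest $a$, because anything else is a condition of codimension at least $2$ on $V_0$. So at each point some $V^\vee\supset V_0$ has the lowest $a$ orders, and $\Lambda$ has no base points.

The orders of $\Lambda$ are obtained from those of $H$ by deleting those of $V_0$ and shifting. They are therefore $b+1$ out of $b+2$ consecutive integers. As $b\ge2$, two of them are consecutive. If $\Lambda$ factored through a cover $\bP^1\to\bP^1$ of degree greater than one, this would fail at a ramification point of the cover.
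\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $K=\bC(x_1,\ldots,x_g)$, and let $C_x$ be the generic cuspidal curve, over $\overline K$. Let $\Sigma$ be the set of components of dimension $\rb$ of $\overline G(C_x)$. By Proposition \ref{prop:unique}, they all meet $G(C_x)$. By Lemma \ref{lem:ordered}, the group $\Gal(\overline K/K)$ acts transitively on $\Sigma$. We will show that it acts trivially.

Fix $j$. Let $x'=x\setminus\{x_j\}$, and let $K_j=\bC(x_i:i\ne j)$. The line bundles $A$ of a given degree on $C_x$ are parametrized by the constants $\lambda_1,\ldots,\lambda_g$ of \eqref{eq:stalk}. This family extends to $\lambda_j=\infty$, where the stalk at $x_j$ becomes $\bC[[t]]$. Allowing this value, and keeping $D$ away from $x$, enlarges $G(C_x)$ to a scheme $G_j$. As in Lemma \ref{lem:smooth}, it is locally a zero scheme in a smooth variety, of expected dimension $\rb$.

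The subscheme $\{\lambda_j=\infty\}\subset G_j$ is the open set $\{x_j\notin D\}$ in $G(C_{x'})$, for the invariants $(g-1,d-1,k;r,s)$. This open set is dense, because $x_j$ is transcendental over $K_j$. The new invariants have the same expected type, and their three numbers are $\rho-1$, $\rb-1$ and $\rho'-1$. These are non-negative, so Theorem \ref{thm:existence} applies in genus $g-1$. By specialization, Corollary \ref{cor:top} and Lemma \ref{lem:smooth}, the scheme $G(C_{x'})$ has a generically smooth component $Z'$ of dimension $\rb-1$. It is defined over $\overline{K_j}$.

It follows that $G_j$ is smooth of dimension $\rb$ at a general point of $Z'$. So $Z'$ lies in a unique component of $G_j$, and this component meets $G(C_x)$. We obtain an element of $\Sigma$ fixed by $\Gal(\overline K/\overline{K_j}(x_j))$. This subgroup is normal in $\Gal(\overline K/K)$, so by transitivity it fixes all of $\Sigma$.

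Let $K'/K$ be the finite Galois extension corresponding to the kernel of the action on $\Sigma$. We have shown that $K'\subset\overline{K_j}(x_j)$. So the equation of its branch divisor in $\bA^g$ does not involve $x_j$. This holds for every $j$, so $K'/K$ is unramified over $\bA^g$, and hence $K'=K$. Therefore, $\Sigma$ has a single element.

Finally, let a very general smooth curve $C$ specialize to a general $C_x$ over a discrete valuation ring. After a base change, the components of $G(C)$ are geometrically irreducible. The closure of each of them contains the unique component of dimension $\rb$ of $\overline G(C_x)$. By Proposition \ref{prop:unique}, the family is smooth at a general point of that component. So $G(C)$ has only one component.
\end{proof}

\end{document}
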